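\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sh}{\mathcal}
\newcommand{\Pic}{\operatorname{Pic}}

\begin{document}

\title[Unequal weights on K3 surfaces]{Fat points of unequal weights in non-primitive linear systems on K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(S,H)$ be a very general polarized K3 surface, blown up at very general points. The conjecture of De Volder and Laface predicts that $H-\sum m_iE_i$ is nef as soon as the weights $m_i$ and the self-intersection are nonnegative. We prove this for any number of points when $H^2$ is divisible by $4$, the weights are real numbers at least $2$, and all but at most two of them come in equal pairs. In particular, if moreover $H^2\geq 12$, the boundary of the nef cone of the blowup at two points contains a circular arc. We also show that in every degree at least $4$, the prediction for $n$ arbitrary weights follows from the $(-1)$-curves conjecture for $n+9$ points in the plane.
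\end{abstract}

\maketitle

\section{Introduction}\label{section: introduction}

The Segre--Harbourne--Gimigliano--Hirschowitz (SHGH) Conjecture predicts the dimension of every linear system of plane curves with general fat points. Its counterpart for a very general primitively polarized K3 surface $(S,H)$ is due to De Volder and Laface \cite{DL05a,DL05b}. It says that general fat points impose the expected number of conditions on $|dH|$, apart from one series of exceptions in each of the degrees $H^2=2$ and $H^2=4$. Zahariuc \cite{Za19,Za23} proved the case $d=1$.

This note concerns all multiples of $H$ at once. We work over ${\mathbb C}$. Let $S_n$ be the blowup of $S$ at $n$ very general points, with exceptional curves $E_1,\ldots,E_n$. The asymptotic form of the conjecture is that, for real numbers $m_i\geq 0$,
\begin{equation}\label{equation: prediction}
m_1^2+\cdots+m_n^2\leq H^2 \quad\Longrightarrow\quad H-m_1E_1-\cdots-m_nE_n \text{ is nef on } S_n.
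\end{equation}
Since the proof of Nagata's conjecture \cite{Op26}, several cases with \emph{equal} weights have been established: $n$ large compared to $H^2$ \cite{Br26,It26}, one point in degree $2$ \cite{Ro26}, and any number of points in degree $4$ \cite{Ca26}. Our main result allows the weights to vary continuously.

\begin{theorem}\label{theorem: main}
Let $(S,H)$ be a very general primitively polarized K3 surface, and let $m_1,\ldots,m_n$ be positive real numbers with $\sum m_i^2\leq H^2$. Assume one of the following:
\begin{enumerate}
\item\label{case: pairs} $H^2$ is divisible by $4$, all $m_i\geq 2$, and at most two real numbers occur an odd number of times in the list $m_1,\ldots,m_n$;
\item\label{case: sum} $n\in\{2,3\}$, $\sum m_i^2=H^2$, and $k=\sum m_i$ is an even integer with $k^2>(n-1)H^2$.
\end{enumerate}
Then $H-m_1E_1-\cdots-m_nE_n$ is nef on $S_n$.
\end{theorem}

For $n=2$, the parity condition in case \ref{case: pairs} is vacuous. So if $4\mid H^2$ and $H^2\geq 12$, the whole arc $m_1^2+m_2^2=H^2$, $m_1,m_2\geq 2$, lies on the boundary of the nef cone of $S_2$, a surface of Picard number $3$. As the degree grows, this arc fills up the quarter circle predicted by \eqref{equation: prediction}. Case \ref{case: sum} gives complete circles of nef classes of square zero on $S_3$ in every sufficiently large degree. The consequences for fat points are spelled out in Remark \ref{remark: fat points}.

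The second result reduces the general case of \eqref{equation: prediction} to the plane. The \emph{$(-1)$-curves conjecture} for $r$ points says that every integral curve of negative self-intersection on the blowup of ${\mathbb P}^2$ at $r$ very general points is a $(-1)$-curve. It follows from the SHGH Conjecture for $r$ points, by which $h^0(D)=\max\{0,\chi(D)\}$ for every divisor $D$ of positive degree that meets all $(-1)$-curves nonnegatively.

\begin{theorem}\label{theorem: reduction}
Let $(S,H)$ be a very general primitively polarized K3 surface with $H^2\geq 4$. If the $(-1)$-curves conjecture holds for $n+9$ points, then \eqref{equation: prediction} holds on $S_n$ for all weights. If the SHGH Conjecture holds for $n+9$ points, then for all positive integers $d,m_1,\ldots,m_n$,
$$ \dim\Big|dH-\sum_{i=1}^n m_iE_i\Big|\leq\max\Big\{-1,\ \dim|dH|-\sum_{i=1}^n\frac{m_i(m_i+1)}{2}+d-1\Big\}. $$
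\end{theorem}

These results fall short of the conjecture of De Volder and Laface. Theorem \ref{theorem: main} is asymptotic and restricts the weights, while Theorem \ref{theorem: reduction} is conditional and has the error term $d-1$.

To prove case \ref{case: pairs}, we degenerate $S$ to a chain of surfaces glued along an elliptic curve. Each inner component is a ruled surface $R$ and receives a pair of points of equal weight. Each end is birational to the quotient of $R$ by an involution, so a single point on it lifts to such a pair. Twisting by the components gives each of them exactly the volume that its points require, in the spirit of \cite{CM98}. Everything thus comes down to one statement about two points on $R$, which is proved in \S\ref{section: ruled}. The degenerations are constructed in \S\ref{section: proof}.

The method of \S\ref{section: ruled} is to degenerate theta functions to the monomials of a sheared triangle. It comes from the proof of Nagata's conjecture \cite{Op26}, as presented by Tevelev \cite{Te26}; see also \cite{Du07,It26}. Here we apply it to the even theta functions on a ruled surface of degree $0$. Passing to a quotient to obtain irrational nef classes at one point is an idea of Laface and Ugaglia \cite{LU26}.

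\section{Two points on an elliptic ruled surface}\label{section: ruled}

\subsection{Multiplicities of Laurent polynomials}

\begin{lemma}\label{lemma: triangle}
Let $T\subset{\mathbb R}^2$ be a triangle of area $w^2/2$ whose projection to the first axis has length $w$. Then a nonzero Laurent polynomial $F(x,y)$ with exponents in $T$ has multiplicity at most $w$ at $(1,1)$.
\end{lemma}

\begin{proof}
The longest vertical chord of $T$ has length $w$. Hence, for $0\leq j\leq w$, the vertical chords of length at least $j$ lie over an interval $I_j$ of length $w-j$.

Write $F=(y-1)^jF'$ with $F'(x,1)\neq 0$. If $x^c$ occurs in $F'(x,1)$, then the coefficient of $x^c$ in $F$ is a nonzero multiple of $(y-1)^j$. So $j\leq w$ and $c\in I_j$. Therefore $F'(x,1)$ vanishes to order at most $w-j$ at $x=1$, and the multiplicity of $F$ at $(1,1)$ is at most $j+(w-j)$.
\end{proof}

Let $\iota(x,y)=(x^{-1},y^{-1})$. We call a function \emph{even} if it is invariant under $\iota$.

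\begin{lemma}\label{lemma: parallelogram}
Let $d>0$ and $m\geq 2$ be real numbers, and put
$$ u=\frac{dm^2}{4},\qquad \sigma=\frac{2(m-2)}{m^2},\qquad P=\{(c,b)\in{\mathbb R}^2: |b|\leq u,\ |c-\sigma b|\leq d\}. $$
There is a point $p\in({\mathbb C}^*)^2$ at which every nonzero even Laurent polynomial with exponents in $P$ has multiplicity at most $dm$.
\end{lemma}

\begin{proof}
A diagonal cuts the parallelogram $P$ into $T$ and $-T$, where $T$ has vertices
$$ (-d-\sigma u,-u),\qquad (d-\sigma u,-u),\qquad (d+\sigma u,u). $$
Since $\sigma\geq 0$, the projection of $T$ to the first axis has length $2d+2\sigma u=dm$. The area of $T$ is $2du=(dm)^2/2$. So Lemma \ref{lemma: triangle} applies with $w=dm$.

By perturbing the equation of the diagonal, we find an integral linear form $\xi=(\xi_1,\xi_2)$ which vanishes at no nonzero lattice point of $P$, and such that all lattice points $s\in P$ with $\xi(s)\leq 0$ lie in $T$. Write $z=(x,y)$. The polynomials $z^s+z^{-s}$ with $s\in P\cap{\mathbb Z}^2$ and $\xi(s)\leq 0$ form a basis of the even Laurent polynomials with exponents in $P$.

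Substitute $(t^{\xi_1}x,t^{\xi_2}y)$ for $(x,y)$ and rescale. The basis becomes $z^s+t^{-2\xi(s)}z^{-s}$, which tends, as $t\to 0$, to a collection of distinct monomials with exponents in $T$. The jets of order $\lfloor dm\rfloor$ of these monomials at $(1,1)$ are linearly independent by Lemma \ref{lemma: triangle}. This remains true for small $t\neq 0$, so we may take $p=(t^{\xi_1},t^{\xi_2})$.
\end{proof}

\subsection{A nef class}\label{subsection: nef class}

Let $\tau,\beta\in{\mathbb C}$ with $\operatorname{Im}\tau>0$. For real $s$, write $q^s=e^{2\pi i\tau s}$ and $\lambda^s=e^{2\pi i\beta s}$. Consider the ruled surface
$$ R=({\mathbb C}^*\times{\mathbb P}^1)\big/\big((x,y)\sim(qx,\lambda y)\big)\longrightarrow E={\mathbb C}^*/q^{\mathbb Z}. $$
It has two disjoint sections $C_0=\{y=0\}$ and $C_\infty=\{y=\infty\}$. Their normal bundles are inverse to each other and have degree $0$, and the two sections are numerically equivalent. Let $f$ be the numerical class of a fibre. The involution $\iota$ descends to $R$ and exchanges $C_0$ and $C_\infty$.

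\begin{proposition}\label{proposition: two points}
Let $\tau$, $\beta$ and $p\in R$ be very general. Let $E_p$ and $E_{\iota p}$ be the exceptional curves on the blowup of $R$ at $p$ and $\iota p$. Then for every real number $m\geq 2$, the class
$$ D_m=2f+\frac{m^2}{4}(C_0+C_\infty)-m(E_p+E_{\iota p}) $$
is nef.
\end{proposition}

\begin{proof}
Let ${\sh M}$ be the line bundle of degree $2$ on $E$ with factor of automorphy $q^{-1}x^{-2}$. For positive integers $d$ and $u$, let
$$ V_{d,u}=H^0\big(R,{\sh M}^{d}\otimes{\sh O}_R(uC_0+uC_\infty)\big). $$
This is the space of holomorphic functions $F=\sum_{|b|\leq u}F_b(x)y^b$ on $({\mathbb C}^*)^2$ with $F(qx,\lambda y)=q^{-d}x^{-2d}F(x,y)$. Comparing Laurent coefficients shows that it has the basis
$$ \theta_{a,b}=\sum_{c\equiv a\bmod 2d}q^{c^2/4d}\,\lambda^{bc/2d}\,x^cy^b,\qquad a\in{\mathbb Z}/2d{\mathbb Z},\quad |b|\leq u. $$
We have $\iota^*\theta_{a,b}=\theta_{-a,-b}$. So the sums over the orbits of $(a,b)\mapsto(-a,-b)$ form a basis of the even part $V_{d,u}^+$, and this basis is holomorphic in $(\tau,\beta)$.

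\smallskip

\emph{Claim. Let $m\geq 2$ be rational, and let $d$ be a positive integer such that $u=dm^2/4$ is an integer. For $(\tau,\beta,p)$ outside a proper analytic subset, every nonzero element of $V^+_{d,u}$ has multiplicity at most $dm$ at $p$.}

\smallskip

The condition says that a matrix of jets, holomorphic on the connected space of triples $(\tau,\beta,p)$ with $p\in({\mathbb C}^*)^2$, is injective. So it suffices to find one triple which satisfies it.

Take $\sigma$, $P$ and $p$ as in Lemma \ref{lemma: parallelogram}. Let $\tau$ be purely imaginary and let $\beta=-\sigma\tau$, so that $0<q<1$ and $\lambda=q^{-\sigma}$. Then
$$ \theta_{a,b}=q^{-\sigma^2b^2/4d}\sum_{c\equiv a\bmod 2d}q^{(c-\sigma b)^2/4d}\,x^cy^b. $$
Divide each $\theta_{a,b}$ by the lowest power of $q$ that occurs in it. This power is the same for $(a,b)$ and $(-a,-b)$. As $q\to 0$, the result converges locally uniformly to the sum of the one or two monomials $x^cy^b$ for which $c\equiv a$ and $|c-\sigma b|\leq d$. These limits have disjoint sets of exponents, all contained in $P$. Hence the rescaled basis of $V^+_{d,u}$ converges to linearly independent even Laurent polynomials with exponents in $P$. Their jets of order $\lfloor dm\rfloor$ at $p$ are independent by Lemma \ref{lemma: parallelogram}, and this persists for small $q>0$. This proves the claim.

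Now choose $(\tau,\beta,p)$ with $p\neq\iota p$ in $R$, such that the claim holds for all the countably many pairs $(m,d)$. Since the nef cone is closed, we may assume that $m$ is rational. Note that $D_m^2=0$ and $D_m\cdot f>0$.

Suppose that $D_m\cdot\Gamma<0$ for some curve $\Gamma$. For rational $0<\delta\ll\epsilon\ll 1$, the class $D_m-\epsilon\Gamma-\delta(E_p+E_{\iota p})$ has positive square and meets $f$ positively, so it is big. Hence $D_m-\delta(E_p+E_{\iota p})$ is big. Thus, for some $d$ with $u=dm^2/4$ integral, there is a nonzero $F\in V_{d,u}$ of multiplicity greater than $dm$ at both $p$ and $\iota p$. Then $F\cdot\iota^*F$ is a nonzero element of $V^+_{2d,2u}$ of multiplicity greater than $2dm$ at $p$. This contradicts the claim.
\end{proof}

\begin{remark}
The shear $\sigma$ depends on $m$, so different weights use different degenerations of $R$. Nevertheless, a single very general $R$ works for all $m$. This is what allows us to put different weights on the components of a chain.
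\end{remark}

\section{Proof of the main results}\label{section: proof}

We first produce the degenerations of K3 surfaces. Let $Y=X_1\cup_CX_2$ be the transverse union of two smooth projective rational surfaces along a smooth elliptic curve $C$ which is anticanonical on both. We say that $Y$ is \emph{$d$-semistable} if $N_{C/X_1}\otimes N_{C/X_2}\simeq{\sh O}_C$.

We use the following theorem of Friedman \cite[Theorem 5.10]{Fr83}. If $Y$ is $d$-semistable, then it is the central fibre of a proper flat family over a $20$-dimensional polydisc $B$, whose fibres outside a smooth divisor $B_0=\{t=0\}$ are K3 surfaces. Along the double curve, the family has local equation $uv=t$. Over $B_0$, it is versal for the locally trivial $d$-semistable deformations of $Y$.

\begin{lemma}\label{lemma: smoothing}
Let $Y=X_1\cup_CX_2$ be $d$-semistable, with $C^2\geq 0$ on $X_1$. Suppose that $X_2$ has a ${\mathbb P}^1$-fibration with fibre class $\phi$ and at least one reducible fibre. Let $b$ be a positive integer, and let $L\in\Pic(X_1)$ with $L^2>0$. Assume that
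\begin{enumerate}
\item\label{condition: match} the line bundle $\eta=L|_C\otimes(b\phi|_C)^{-1}$ is trivial;
\item\label{condition: move} $Y$ has a one-parameter locally trivial $d$-semistable deformation with $C$ fixed, to whose components $L$ and $\phi$ extend, and along which $\eta\in\Pic^0(C)$ has nonzero derivative;
\item\label{condition: primitive} no prime number divides both $b$ and $L$.
\end{enumerate}
Then $Y$ is the central fibre of a family ${\sh Y}\to\Delta$ over a disc, with smooth total space and with K3 surfaces $Y_t$ as the other fibres. It carries a line bundle ${\sh H}$ which restricts to $L$ on $X_1$ and to $b\phi$ on $X_2$. For $t\neq 0$, the restriction $H_t$ of ${\sh H}$ is primitive, $H_t^2=L^2$, and $h^0(-H_t)=0$.
\end{lemma}

\begin{proof}
By condition \ref{condition: match}, $L$ and $b\phi$ glue to a line bundle $H_0$ on $Y$. Its first Chern class extends to Friedman's family, which we may assume retracts onto $Y$. We have $H^1({\sh O}_Y)=0$ and $H^2({\sh O}_Y)\simeq H^1({\sh O}_C)\simeq{\mathbb C}$. So the image of this class in $H^2({\sh O})$ of the fibres is given by a holomorphic function $h$ on $B$, which vanishes at the origin.

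Along the deformation in condition \ref{condition: move}, $h$ is, up to a unit, the logarithm of $\eta$. Hence $\{h=0\}$ is smooth and transverse to $B_0$. Take a disc $\Delta\subset\{h=0\}$ through the origin and transverse to $B_0$. The total space ${\sh Y}$ over $\Delta$ is smooth, and the exponential sequence gives a line bundle ${\sh H}$ on it which extends $H_0$.

Since $C$ is nef on $X_1$ and $L\cdot C=2b>0$, the class $-L$ is not effective. Neither is $-b\phi$. So $h^0(-H_0)=0$, and after shrinking $\Delta$ we have $h^0(-H_t)=0$ for all $t$.

It remains to check primitivity. By the Mayer--Vietoris sequence, two classes $B_i\in H^2(X_i,{\mathbb Z})$ with $B_1\cdot C=B_2\cdot C$ come from a class on $Y$, hence from a class on ${\sh Y}$. Its restriction to $Y_t$ has intersection number $L\cdot B_1+b\phi\cdot B_2$ with $H_t$. Let $e\subset X_2$ be a $(-1)$-curve in a fibre, so that $e\cdot C=1$ and $e\cdot\phi=0$, and let $s$ be a section. The pairs
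$$ \big(0,\ s-(s\cdot C)e\big)\qquad\text{and}\qquad\big(B_1,\ (B_1\cdot C)e\big) $$
give the intersection numbers $b$ and $L\cdot B_1$, with $B_1$ arbitrary. As $H^2(X_1,{\mathbb Z})$ is unimodular, condition \ref{condition: primitive} shows that no prime divides all these numbers.
\end{proof}

The next lemma is the usual specialization argument. We include it because ${\sh Y}$ need not be projective over $\Delta$.

\begin{lemma}\label{lemma: specialization}
Let ${\sh Y}\to\Delta$ be a proper degeneration of K3 surfaces with smooth total space, whose central fibre $Y_0$ is a reduced simple normal crossing divisor with projective components. Let ${\sh H}$ be a line bundle on ${\sh Y}$ such that, for $t\neq 0$, $H_t$ is primitive, $H_t^2=H^2$, and $h^0(-H_t)=0$. Let $\widetilde Y_0$ be the blowup of $Y_0$ at $n$ distinct smooth points.
\begin{enumerate}
\item\label{item: h0} For all integers $d,a_i\geq 0$,
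$$ h^0\Big(S_n,dH-\sum a_iE_i\Big)\leq h^0\Big(\widetilde Y_0,d{\sh H}-\sum a_iE_i\Big). $$
\item\label{item: nef} Let $m_i\geq 0$ be real numbers. Suppose that, for some real linear combination $Z$ of the components of $Y_0$, the class ${\sh H}+Z-\sum m_iE_i$ is nef on every component of $\widetilde Y_0$. Then $H-\sum m_iE_i$ is nef on $S_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
After shrinking $\Delta$, extend the points to disjoint sections. Blow these up to obtain $\widetilde{\sh Y}\to\Delta$, with exceptional divisors ${\sh E}_i$. For $t\neq 0$, a very general small deformation of $(Y_t,H_t)$ has Picard number one. On it, the deformation of $H_t$ is ample, because its inverse has no sections. The moduli space of primitively polarized K3 surfaces of degree $H^2$ with $n$ distinct points is irreducible. So part \ref{item: h0} follows by applying semicontinuity twice, first from $S_n$ to $\widetilde Y_t$ and then from $\widetilde Y_t$ to $\widetilde Y_0$.

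For part \ref{item: nef}, let $\Gamma\subset S_n$ be an integral curve other than the $E_i$. Since $\Pic(S)={\mathbb Z}H$, its class is $dH-\sum a_iE_i$ with $d>0$ and $a_i\geq 0$. As we just saw, $d{\sh H}-\sum a_i{\sh E}_i$ then has sections on every fibre, so it has a nonzero section on $\widetilde{\sh Y}$. Let ${\sh C}$ be the divisor of this section, with the components contained in fibres removed. The degree of ${\sh H}+Z-\sum m_i{\sh E}_i$ on the effective $1$-cycle ${\sh C}\cdot\widetilde Y_t$ does not depend on $t$. It is nonnegative for $t=0$, and it equals $(H-\sum m_iE_i)\cdot\Gamma$ for $t\neq 0$.
\end{proof}

Putting all the points on one component gives a comparison with blowups of the plane.

\begin{proposition}\label{proposition: comparison}
Let $X$ be the blowup of ${\mathbb P}^2$ at $r\leq 9$ distinct points of a smooth cubic, with strict transform $C$. Let $L\in\Pic(X)$ satisfy $L^2=H^2$ and $L\cdot C=2b>0$, and assume that no prime divides both $b$ and $L$. Let $X_n$ be the blowup of $X$ at $n$ very general points. Then
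$$ h^0\Big(S_n,dH-\sum a_iE_i\Big)\leq h^0\Big(X_n,dL-\sum a_iE_i\Big) $$
for all integers $d,a_i\geq 0$. Moreover, if $L-\sum m_iE_i$ is nef on $X_n$, then $H-\sum m_iE_i$ is nef on $S_n$.
\end{proposition}

\begin{proof}
Let $\ell$ be the class of a line. Choose $x_1\in C$ with $b(\ell|_C-x_1)\sim L|_C$. Then choose $x_2,\ldots,x_{18-r}\in C$ so that all the $x_j$ are distinct and $3\ell|_C-\sum x_j$ is the class of $N_{C/X}^{-1}$. Let $X_2$ be the blowup of a second copy of ${\mathbb P}^2$ at the $x_j$, and let $\phi$ be the class of the lines through $x_1$.

The surface $Y=X\cup_CX_2$ is $d$-semistable, and it satisfies conditions \ref{condition: match} and \ref{condition: primitive} of Lemma \ref{lemma: smoothing}. For condition \ref{condition: move}, move $x_1$ and $x_2$ along $C$ while keeping their sum fixed.

Apply Lemma \ref{lemma: specialization} with all $n$ points on $X$ and with $Z=0$. The statement on nefness follows because $b\phi$ is nef. For the inequality, note that $H^0(X_2,db\phi-C)=0$, since this class is negative on $\phi$. So a section of $d{\sh H}$ on $Y$ is determined by its restriction to $X$.
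\end{proof}

We can now prove the theorems.

\subsubsection*{Theorem \ref{theorem: main}, case \ref{case: pairs}}
Write $H^2=4a$. Multiplying all the weights by a common factor greater than $1$ preserves the conditions of case \ref{case: pairs}. Since $H$ is nef, we may therefore assume that $\sum m_i^2=4a$. Split the weights into $r$ pairs $(\mu_1,\mu_1),\ldots,(\mu_r,\mu_r)$ and two remaining weights $\mu_0$ and $\mu_{r+1}$. If fewer than two weights remain, we set the missing ones equal to $0$.

Let $R$ and $p$ be as in Proposition \ref{proposition: two points}. The involution $\iota$ is the inversion of the complex Lie group $R\setminus(C_0\cup C_\infty)$, and it has no fixed points on $C_0\cup C_\infty$. So $R/\iota$ has only nodes. Let $X$ be its minimal resolution, and let $C\subset X$ be the common image of $C_0$ and $C_\infty$.

The form $dx\wedge dy/xy$ on $R$ is $\iota$-invariant and has divisor $-C_0-C_\infty$. Hence $C\in|-K_X|$. The projection $R\to E$ induces a ${\mathbb P}^1$-fibration $X\to E/{\pm 1}\simeq{\mathbb P}^1$, so $X$ is rational. This fibration has reducible fibres, namely those containing the curves over the nodes. Let $\phi$ be its fibre class. The classes $\phi$ and $C$ come from $R/\iota$, and their pullbacks to $R$ are $2f$ and $C_0+C_\infty$.

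Take two copies $X_1$ and $X_2$ of $X$. Identify $C\subset X_1$ with $E$ by means of $C_0$, and identify $C\subset X_2$ with $E$ by means of $C_\infty$. The two normal bundles are then inverse line bundles of degree $0$ on $E$. Therefore, gluing $X_1$ to $X_2$ by any translation of $E$ gives a $d$-semistable surface.

Put $L=\phi+aC$ on $X_1$, so that $L^2=4a$, and put $b=1$. Both $L|_C$ and $\phi|_C$ have degree $2$. So we can choose the translation to make $\eta$ trivial, and varying the translation gives condition \ref{condition: move}. Lemma \ref{lemma: smoothing} now provides a family ${\sh Y}\to\Delta$ and a line bundle ${\sh H}$.

Make a base change of order $r+1$. The total space acquires transverse $A_r$ singularities along $C$, which we resolve minimally. The new central fibre is a reduced chain
$$ W_0\cup W_1\cup\cdots\cup W_r\cup W_{r+1},\qquad W_0=X_1,\quad W_{r+1}=X_2. $$
For $1\leq j\leq r$, the surface $W_j$ is a ${\mathbb P}^1$-bundle over $E$, on which the double curves are two disjoint sections. The two normal bundles of each double curve are inverse to each other. By induction on $j$, it follows that $W_j\simeq R$, with the double curves corresponding to $C_0$ and $C_\infty$.

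For $Z=\sum z_jW_j$, the restriction of ${\sh H}+Z$ to $W_j$ is numerically
$$ \phi+w_jC\quad(j=0,r+1),\qquad\qquad 2f+\frac{w_j}{2}(C_0+C_\infty)\quad(1\leq j\leq r), $$
where $w_0=a+z_1-z_0$, $w_{r+1}=z_r-z_{r+1}$, and $w_j=z_{j-1}-2z_j+z_{j+1}$ otherwise. Every real vector $(w_0,\ldots,w_{r+1})$ with sum $a$ arises in this way. Since $\sum m_i^2=4a$, we may take
$$ w_j=\frac{\mu_j^2}{4}\quad(j=0,r+1),\qquad\qquad w_j=\frac{\mu_j^2}{2}\quad(1\leq j\leq r). $$

For $1\leq j\leq r$, place the $j$-th pair of points at $p$ and $\iota p$ on $W_j\simeq R$. For $j=0,r+1$, place the point of weight $\mu_j$, if there is one, at the image of $p$ on $W_j$. We check that ${\sh H}+Z-\sum m_iE_i$ is nef on the blowup of each component.
\begin{itemize}
\item On an inner component it is $D_{\mu_j}$, which is nef by Proposition \ref{proposition: two points}.
\item On an end with $\mu_j\neq 0$, it is the pullback of a class on the blowup of $R/\iota$ at the image of $p$. The pullback of that class to the blowup of $R$ at $p$ and $\iota p$ is $D_{\mu_j}$. So it is again nef.
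\item On an end with $\mu_j=0$, it is $\phi$.
\end{itemize}
Lemma \ref{lemma: specialization} completes the proof. \qed

\subsubsection*{Theorem \ref{theorem: main}, case \ref{case: sum}}
We use the following known fact; compare \cite{dF10}. Let $X'$ be the blowup of ${\mathbb P}^2$ at ten very general points of a smooth cubic, with strict transform $C'$. Then a real class $D$ on $X'$ is nef if
\begin{equation}\label{equation: round face}
D^2=0,\qquad D\cdot C'=0,\qquad D\cdot\ell>0.
\end{equation}
Indeed, $D$ lies in the closed positive cone, so only negative curves need to be checked. The restriction $\Pic(X')\to\Pic(C')$ is injective, so no curve is disjoint from $C'$. By adjunction, any negative curve $\Gamma\neq C'$ is then a $(-1)$-curve with $\Gamma\cdot C'=1$. The effective class $\Gamma+C'$ has square $0$, so it lies in the closed positive cone. Hence $D\cdot\Gamma=D\cdot(\Gamma+C')\geq 0$.

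Let $X$ be the blowup of ${\mathbb P}^2$ at the first $10-n$ of these points. Write $e_j$ for its exceptional curves and $C$ for the strict transform of the cubic, so that $C^2=n-1$. By hypothesis, $k^2/(n-1)-H^2$ is a positive even integer. By Lagrange's theorem, we can write it as $c_2^2+\cdots+c_6^2$ with integers $c_j$ and $c_2=1$. Put
$$ v=\sum_{j=2}^6c_j\Big(e_j-\frac{\ell-e_1}{2}\Big),\qquad\qquad L=\frac{k}{n-1}\,C+v. $$
The class $v$ is integral because $\sum c_j$ is even. It satisfies $v\cdot C=0$ and $v^2=-\sum c_j^2$. Thus $L^2=H^2$ and $L\cdot C=k$. Moreover, $L\cdot e_2=k/(n-1)-1$ is prime to $b=k/2$.

Since $L^2>0$ and $L\cdot C>0$ with $C$ nef, we have $L\cdot\ell>0$. So $D=L-\sum m_iE_i$ satisfies \eqref{equation: round face} on $X'$, and it is nef there. It remains nef when the last $n$ points are moved to very general position on $X$. We conclude by Proposition \ref{proposition: comparison}. \qed

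\subsubsection*{Theorem \ref{theorem: reduction}}
Let $X$ be the blowup of ${\mathbb P}^2$ at nine very general points, and let $C\subset X$ be the strict transform of the cubic through them. Put
$$ L=\begin{cases} aC+\ell-e_1 & \text{if } H^2=4a,\\ aC+3\ell-e_1-\cdots-e_7 & \text{if } H^2=4a+2.\end{cases} $$
Then $L^2=H^2$ and $L\cdot C=2$, so Proposition \ref{proposition: comparison} applies with $b=1$. The surface $X_n$ is the blowup of ${\mathbb P}^2$ at $n+9$ very general points.

Let $h=\sqrt{H^2}\geq 2$, and let $D=L-\sum m_iE_i$ with real $m_i\geq 0$ and $\sum m_i^2\leq h^2$. We claim that $D\cdot\Gamma\geq 0$ for every $(-1)$-curve $\Gamma\subset X_n$. This is clear if $\Gamma$ is one of the $E_i$. Otherwise $\Gamma=A-\sum a_iE_i$ with $A\in\Pic(X)$ and $a_i\geq 0$. Put $\alpha=(\sum a_i^2)^{1/2}$ and $c=A\cdot C$. From $\Gamma^2=\Gamma\cdot K_{X_n}=-1$ we get
$$ A^2=\alpha^2-1,\qquad\qquad c=1+\sum a_i\geq 1+\alpha. $$
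The class $cL-2A$ is orthogonal to $C$, and $C^2=0$. So $(cL-2A)^2\leq 0$ by the Hodge index theorem, which rearranges to
$$ 4c\,(L\cdot A-h\alpha)\geq(ch-2\alpha)^2-4. $$
The right hand side is nonnegative, because $ch-2\alpha\geq 2(c-\alpha)\geq 2$. By the Cauchy--Schwarz inequality, $D\cdot\Gamma\geq L\cdot A-h\alpha\geq 0$, as claimed.

The class $D$ lies in the closed positive cone. If the $(-1)$-curves conjecture holds for $n+9$ points, the claim therefore shows that $D$ is nef. Then \eqref{equation: prediction} follows from Proposition \ref{proposition: comparison}.

Finally, assume the SHGH Conjecture for $n+9$ points, and let $d$ and the $m_i$ be positive integers. Put $\rho=(\sum m_i^2)^{1/2}$. If $\rho>dh$, then $dH-\sum m_iE_i$ is negative on the nef class $H-\sum(hm_i/\rho)E_i$, so its linear system is empty. If $\rho\leq dh$, the claim shows that $dL-\sum m_iE_i$ meets all $(-1)$-curves nonnegatively. Hence
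$$ h^0\Big(X_n,dL-\sum m_iE_i\Big)=\max\Big\{0,\ 1+\frac{d^2H^2}{2}+d-\sum\frac{m_i(m_i+1)}{2}\Big\}. $$
Since $\dim|dH|=1+d^2H^2/2$, the asserted bound follows from Proposition \ref{proposition: comparison}. \qed

\begin{remark}\label{remark: fat points}
Here is what case \ref{case: pairs} of Theorem \ref{theorem: main} says about fat points. Suppose that $4\mid H^2$ and $4n\leq H^2$. Let $d\geq 1$ and $m_1,\ldots,m_n\geq 2d$ be integers, with at most two values occurring an odd number of times among the $m_i$.

If $\sum(m_i+1)^2<d^2H^2$, then $dH-\sum(m_i+1)E_i$ is nef and big. By the Kawamata--Viehweg vanishing theorem, general points of multiplicities $m_i$ then impose independent conditions on $|dH|$.

If $\sum m_i^2>d^2H^2$, then no curve in $|dH|$ has these multiplicities at general points. Indeed, choose $0\leq s<1$ so that the numbers $m_i'=2+s(m_i/d-2)$ satisfy $\sum m_i'^2=H^2$. Then $H-\sum m_i'E_i$ is nef and meets $dH-\sum m_iE_i$ negatively.

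The range between these two inequalities is left open by our methods.
\end{remark}

\end{document}
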